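\documentclass[reqno,11pt]{amsart}

\usepackage[top=2.0cm,bottom=2.0cm,left=3cm,right=3cm]{geometry}
\usepackage{amsthm,amsmath,amssymb,mathrsfs}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\Ler}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\ddt}{\tfrac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sR}{\mathscr{R}}

\begin{document}
\title[A short proof of the zero inertia limit]
{A short proof of the zero inertia limit for the Ericksen--Leslie system}
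\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Jiang and Luo on the global in time zero inertia limit of the Ericksen--Leslie system on the torus, for small and possibly ill-prepared data. The material derivative of the director is treated as a separate unknown, and the Leslie stress is frozen at a constant director. One stability estimate, uniform in the inertia $\eps\in[0,1]$, then gives existence, uniqueness and the convergence rate.

\medskip
\noindent\textsc{Keywords.} Ericksen--Leslie system; Vanishing inertia; Stability estimate; Initial layer

\medskip
\noindent\textsc{AMS subject classifications.} 35B25; 35Q35; 76A15
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main theorem}

In the theory of Ericksen \cite{Ericksen} and Leslie \cite{Leslie}, an incompressible nematic liquid crystal is described by a velocity $u\in\R^3$, a pressure $p$ and a director $d\in\Sph$. On $\R^+\times\T^3$, where $\T^3$ is the quotient of $\R^3$ by a lattice, they satisfy
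\begin{equation}\label{EL}
\left\{
\begin{array}{c}
\partial_t u+u\cdot\nabla u-\tfrac12\mu_4\Delta u+\nabla p=\dv(\sigma-\nabla d\odot\nabla d)\,,\qquad \dv u=0\,,\\[2mm]
\eps\D_u^2d=\Delta d+\gamma d+\lambda_1(\D_ud+Bd)+\lambda_2Ad\,,\qquad |d|=1\,.
\end{array}
\right.
\end{equation}
Here $\eps\ge0$ is the inertia, $\D_u=\partial_t+u\cdot\nabla$, and
\begin{align*}
\gamma&=|\nabla d|^2-\eps|\D_ud|^2-\lambda_2\,d\cdot Ad\,,\\
\sigma&=\mu_1(d\cdot Ad)\,d\otimes d+\mu_2(\D_ud+Bd)\otimes d+\mu_3\,d\otimes(\D_ud+Bd)
+\mu_5Ad\otimes d+\mu_6\,d\otimes Ad\,.
\end{align*}
We keep the conventions of \cite{JL}. The matrices $A$ and $B$ are the symmetric and skew parts of $\nabla u=(\partial_ju_i)_{ij}$, and, summing over repeated indices,
\[
(Ad)_i=A_{ji}d_j\,,\quad (Bd)_i=B_{ji}d_j\,,\quad (a\otimes b)_{ij}=a_ib_j\,,\quad (\dv M)_i=\partial_jM_{ij}\,,
\]
while $(\nabla a\odot\nabla b)_{ij}=\partial_ia\cdot\partial_jb$ and $M:M'=M_{ij}M'_{ij}$. The coefficients are constants subject to
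\begin{gather}
\lambda_1=\mu_2-\mu_3\,,\qquad \lambda_2=\mu_5-\mu_6=-(\mu_2+\mu_3)\,,\label{Parodi}\\
\mu_4>0\,,\qquad\lambda_1<0\,,\qquad\mu_1\ge0\,,\qquad\mu_5+\mu_6+\tfrac{\lambda_2^2}{\lambda_1}\ge0\,.\label{signs}
\end{gather}
For $\eps>0$ we denote the solution by $(u^\eps,d^\eps)$ and prescribe data that do not depend on $\eps$:
\begin{equation}\label{IC}
(u^\eps,d^\eps,\D_{u^\eps}d^\eps)|_{t=0}=(u^{in},d^{in},\tilde d^{in})\,,\qquad
\dv u^{in}=0\,,\quad|d^{in}|=1\,,\quad d^{in}\cdot\tilde d^{in}=0\,.
\end{equation}

\subsection{The limit system and the initial layer}
For $\eps=0$ the system \eqref{EL} is parabolic. Let $(u_0,d_0)$ be its solution with data $(u^{in},d^{in})$. The material derivative is now dictated by the equation:
\begin{equation}\label{w0}
w_0:=\D_{u_0}d_0=-B_0d_0-\tfrac1{\lambda_1}\big(\Delta d_0+\gamma_0d_0+\lambda_2A_0d_0\big)\,.
\end{equation}
The data are called well-prepared if the mismatch $\D^{in}=\tilde d^{in}-w_0(0)$ is zero. To correct it in general, Jiang and Luo \cite{JL} use the initial layer $\eps\D_I^\eps$, where
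\begin{equation}\label{layer}
\D_I^\eps=\Lambda^{-1}e^{t\Lambda/\eps}\D^{in}\,,\qquad
\Lambda=\tfrac12\Big(\lambda_1-\sqrt{\lambda_1^2+4\eps\Delta}\Big)\,.
\end{equation}
This is a Fourier multiplier, and any square root with nonnegative real part may be taken at each frequency. They define the remainder $(u_R^\eps,d_R^\eps)$ by
\begin{equation}\label{ansatz}
u^\eps=u_0+\sqrt\eps\,u_R^\eps\,,\qquad d^\eps=d_0+\eps\D_I^\eps+\sqrt\eps\,d_R^\eps\,.
\end{equation}
The \emph{remainder system} is \eqref{EL}, including the constraint, rewritten in these unknowns. So $(u_R^\eps,d_R^\eps)$ solves it exactly when $(u^\eps,d^\eps)$ solves \eqref{EL}, and we shall not need its expanded form. Its initial conditions are
\begin{equation}\label{ICR}
\big(u_R^\eps,\ d_R^\eps,\ \D_{u^\eps}d_R^\eps\big)\big|_{t=0}
=-\sqrt\eps\,\big(0,\ \D_I^\eps(0),\ u^{in}\cdot\nabla\D_I^\eps(0)\big)\,.
\end{equation}

\subsection{Main results}
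We write $\langle f,g\rangle_k=\sum_{|m|\le k}\int_{\T^3}\partial^mf\cdot\partial^mg\,\mathrm{d}x$ and $\|\cdot\|_k$ for the inner product and norm of $H^k=H^k(\T^3)$. The mean of $f$ is $\bar f$, and $\Ler$ is the Leray projector. Positive constants $c,C$ depend only on the coefficients, the torus and the integer $N$ below, never on $\eps$ or on time.

\begin{theorem}\label{main}
Let $N\ge2$ be an integer and assume \eqref{Parodi} and \eqref{signs}. There are $\xi_0\in(0,1]$ and $C>0$ such that the following holds for all data as in \eqref{IC} with
\[
E^{in}:=\|u^{in}\|_{N+2}^2+\|\tilde d^{in}\|_{N+2}^2+\|\nabla d^{in}\|_{N+2}^2\le\xi_0\,.
\]
The parabolic problem has a unique solution with $u_0,\nabla d_0\in L^\infty(\R^+;H^{N+2})$. For every $\eps\in(0,1]$, the problem \eqref{EL}, \eqref{IC} has a unique solution with
\begin{equation}\label{class}
u^\eps,\ \nabla d^\eps,\ \D_{u^\eps}d^\eps\in L^\infty(\R^+;H^N)\,,\qquad\nabla u^\eps\in L^2(\R^+;H^N)\,.
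\end{equation}
The remainder in \eqref{ansatz} solves the remainder system with data \eqref{ICR}, and for all $t\ge0$
\begin{equation}\label{bound}
\Big(\tfrac1\eps\|u_R^\eps\|_N^2+\|\D_{u^\eps}d_R^\eps\|_N^2+\tfrac1\eps\|d_R^\eps\|_{N+1}^2\Big)(t)
+\tfrac1\eps\int_0^t\|\nabla u_R^\eps\|_N^2\,\mathrm{d}\tau\le CE^{in}\,.
\end{equation}
\end{theorem}

\begin{remark}
This contains Theorem 1.1 of \cite{JL}. There $\eps$ is assumed small, the right side of \eqref{bound} is $C\xi_0$, and the data are measured in $H^{N+2}$ for even $N$ and in $H^{N+3}$ for odd $N$.
\end{remark}

\subsection{Ideas and novelties}
The proof in \cite{JL} expands the system around $(u_0,d_0)$ and estimates the resulting terms one at a time, with an energy and a dissipation that depend on $d_0$. It is written out for well-prepared data, and it quotes the global solvability of the limit system from \cite{WZZ}. Three choices allow us to do without this expansion.

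\emph{The unknown.} The main obstacle in \cite{JL} is the term $\partial_t(u_R^\eps\cdot\nabla d_0)$, which contains a time derivative of the velocity. We use the first order system for $(u,d,w)$, with $w=\D_ud$. When two solutions are subtracted, $(u^\eps-u_0)\cdot\nabla d_0$ appears only as a source in the transport equation for the director, and is never differentiated in time.

\emph{The linear part.} A small solution stays close to a constant unit vector $d_*$, so we freeze the director at $d_*$ in all coefficients. After projecting $w$ inside the stress, the frozen dissipation is a positive definite quadratic form in $(\nabla u,w)$, whether or not $|d|=1$. Apart from transport, all other terms are at least quadratic, and the algebra property of $H^k$ controls them together. An exponential weight in time takes care of the mean of the director, which is not dissipated.

\emph{The layer.} We add $e^{\lambda_1t/\eps}\D^{in}$ to $w_0$ and leave $u_0,d_0$ alone. This correction is $O(\eps)$ in $L^1$ in time. The layer \eqref{layer} enters only at the very end.

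The outcome is a single estimate, Proposition \ref{stab}, which compares a solution with an approximate solution. Comparison with a constant state gives global existence, comparison with another solution gives uniqueness, and comparison with the corrected parabolic solution gives \eqref{bound}. No result on liquid crystals is assumed.

\subsection{Historical remarks}
For the parabolic system, Wang, Zhang and Zhang \cite{WZZ} proved local well-posedness, and global well-posedness for small data. They inserted projections onto $d^\perp$ in order to dispense with the constraint, and our projection in the stress is a variant of their device. Linearization at a constant director was used for a simplified parabolic model by Hieber, Nesensohn, Pr\"uss and Schade \cite{HNPS}.

For fixed $\eps>0$, well-posedness in the whole space is due to Jiang and Luo \cite{JL-wp}. The energy law behind Lemma \ref{coercive}, the argument of Lemma \ref{constraint}, and the use of $\D_ud$ and of a cross term in the energy all come from that paper. Small global solutions in a case without damping are constructed in \cite{HJLZ}.

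The zero inertia limit was justified for zero velocity in \cite{JLTZ}, for a prescribed velocity in \cite{JLT}, and for the coupled system in \cite{JL}. Our comparisons with \cite{JL} refer to its arXiv text of May 2019. We view the problem as a diffusive relaxation limit. In that subject, cross terms go back to Shizuta and Kawashima \cite{SK}, and Coulombel and Goudon \cite{CG} obtained global bounds uniform in the relaxation time. For the damped Euler equations with ill-prepared data, Crin-Barat, Peng and Shou \cite{CPS} correct only the relaxed variable by an exponential layer and measure it in $L^1$ in time, as we do here.

Section \ref{sec2} sets up the first order system and proves the two structural lemmas. Section \ref{sec3} contains the stability estimate, and Section \ref{sec4} deduces Theorem \ref{main} from it.

\section{The basic cancellation and the constraint}\label{sec2}

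Let $d,w\in\R^3$, and let $M=A+B$ be a matrix split into its symmetric and skew parts. With $y=w-(w\cdot d)d+Bd$, put
\begin{align*}
S(d)[M,w]&=\mu_1(d\cdot Ad)\,d\otimes d+(\mu_2y+\mu_5Ad)\otimes d+d\otimes(\mu_3y+\mu_6Ad)\,,\\
R(d)[M,w]&=-\lambda_1(w+Bd)-\lambda_2\big(Ad-(d\cdot Ad)d\big)\,.
\end{align*}
Both are linear in $(M,w)$ and polynomial in $d$. Let $\nu=\frac12\mu_4$. For $U=(u,d,w)$ with $\dv u=0$, define
\[
\cP_\eps(U)=
\begin{pmatrix}
\partial_tu-\nu\Delta u-\Ler\dv\big(S(d)[\nabla u,w]-\nabla d\odot\nabla d-u\otimes u\big)\\[1mm]
\D_ud-w\\[1mm]
\eps\D_uw-\Delta d+R(d)[\nabla u,w]-\big(|\nabla d|^2-\eps|w|^2\big)d
\end{pmatrix}.
\]
If $|d|=1$ and $w=\D_ud$, then $w\cdot d=0$ and $S(d)[\nabla u,w]=\sigma$. Hence, for every $\eps\ge0$, the system \eqref{EL} is equivalent to $\cP_\eps(U)=0$ together with $|d|=1$.

\begin{lemma}\label{coercive}
There is $c_0>0$ such that, for all $d\in\Sph$, $M\in\R^{3\times3}$ and $w\in\R^3$,
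\[
\nu|M|^2+S(d)[M,w]:M+R(d)[M,w]\cdot w\ge c_0\big(|M|^2+|w|^2\big)\,.
\]
\end{lemma}

\begin{proof}
For any vector $b$ we have $(b\otimes d):M=b\cdot(Ad-Bd)$ and $(d\otimes b):M=b\cdot(Ad+Bd)$. Using \eqref{Parodi} and $y\cdot d=0$, we find
\begin{align*}
S:M&=\mu_1(d\cdot Ad)^2-\lambda_2\,y\cdot Ad+(\mu_5+\mu_6)|Ad|^2-(\lambda_1y+\lambda_2Ad)\cdot Bd\,,\\
R\cdot w&=-\lambda_1(w\cdot d)^2-(\lambda_1y+\lambda_2Ad)\cdot(y-Bd)\,.
\end{align*}
The form in the lemma therefore equals
\[
\nu|M|^2+\mu_1(d\cdot Ad)^2-\lambda_1(w\cdot d)^2-\lambda_1\big|y+\tfrac{\lambda_2}{\lambda_1}Ad\big|^2
+\big(\mu_5+\mu_6+\tfrac{\lambda_2^2}{\lambda_1}\big)|Ad|^2\,.
\]
By \eqref{signs} each term is nonnegative. If all vanish, then $M=0$, $w\cdot d=0$ and $y=0$, so $w=0$. Take for $c_0$ the minimum over the compact set $|d|=1$, $|M|^2+|w|^2=1$.
\end{proof}

\begin{lemma}\label{constraint}
Let $\eps>0$ and $\cP_\eps(U)=0$, with $u,d,w\in L^\infty(0,T;H^4)$. If $|d|=1$ and $d\cdot w=0$ at $t=0$, then $|d|=1$ on $[0,T]$.
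\end{lemma}

\begin{proof}
Let $\phi=\frac12(|d|^2-1)$ and $\psi=d\cdot w$. Since $d\cdot\Delta d=\Delta\phi-|\nabla d|^2$ and $d\cdot Bd=0$,
\[
\D_u\phi=\psi\,,\qquad\eps\D_u\psi=\Delta\phi+\lambda_1\psi+2\gamma\phi\,.
\]
Test these equations with $\phi-\Delta\phi$ and $\psi$. As $\nabla u$ and $\gamma$ are bounded, the derivative of $\|\phi\|_1^2+\eps\|\psi\|_0^2$ is at most a constant multiple of this quantity. It vanishes at $t=0$, hence on $[0,T]$.
\end{proof}

\section{Uniform energy estimates for the first order system}\label{sec3}

In this section $\eps\in[0,1]$, $k\in\{N,N+2\}$, $0<T<\infty$ and $d_*\in\Sph$ are arbitrary. We abbreviate $S_*=S(d_*)$, $R_*=R(d_*)$ and $U_*=(0,d_*,0)$.

The embeddings $H^2\subset L^\infty$ and $H^1\subset L^4$ give $\|\partial^mf\,\partial^{m'}g\|_0\le C\|f\|_j\|g\|_j$ whenever $j\ge2$ and $|m|+|m'|\le j$. By the Leibniz rule $H^j$ is an algebra, and the commutator $K_m=[\partial^m,a\cdot\nabla]$ satisfies
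\begin{equation}\label{comm}
\|K_mg\|_0\le C\|\nabla a\|_k\|g\|_k\ \ (|m|\le k)\,,\qquad
\|K_mg\|_0\le C\|\nabla a\|_k\|\nabla g\|_k\ \ (|m|\le k+1)\,.
\end{equation}
We also use Friedrichs' lemma \cite{Friedrichs}: if $J_\zeta$ is a standard mollifier in $x$, $a\in C^1$ and $g\in L^2$, then $[a\cdot\nabla,J_\zeta]g$ is bounded in $L^2$ by $C\|\nabla a\|_{L^\infty}\|g\|_0$ and tends to $0$ in $L^2$ as $\zeta\to0$.

For a constant $\kappa>0$, fixed in the next lemma, let $\|f\|_{L^p_\kappa H^j}=\|e^{\kappa t}f\|_{L^p(0,T;H^j)}$. For triples $V=(v,h,z)$ with $\dv v=0$, and for sources $f=(f_1,f_2,f_3)$, set
\begin{align*}
|V|_j&=\|v\|_j+\|h\|_{j+1}+\sqrt\eps\,\|z\|_j\,,\\
\|V\|_{X^j}&=\sup_{0\le t\le T}|V(t)|_j+\|(\nabla v,\nabla h,z)\|_{L^2_\kappa H^j}\,,\\
\|f\|_{Y^j}&=\|f_1\|_{L^1_\kappa H^j}+\|f_2\|_{L^1_\kappa H^{j+1}}+\|f_3\|_{L^2_\kappa H^j}\,.
\end{align*}
We first study the frozen linear system, transported by a given field $a$:
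\begin{equation}\label{lin}
\left\{
\begin{aligned}
\partial_tv-\nu\Delta v-\Ler\dv S_*[\nabla v,z]&=f_1+\Ler\dv F\,,\\
\D_ah-z&=f_2\,,\\
\eps\D_az-\Delta h+R_*[\nabla v,z]&=f_3\,.
\end{aligned}
\right.
\end{equation}

\begin{lemma}\label{linear}
There is $\kappa\in(0,\frac12|\lambda_1|]$, independent of $\eps$, $T$ and $d_*$, with the following property. Suppose that $\dv a=0$, $[a]:=\|a\|_{L^\infty H^k}+\|\nabla a\|_{L^2_\kappa H^k}<\infty$, $f\in Y^k$ and $F\in L^2_\kappa H^k$. Then any solution $V\in X^k$ of \eqref{lin} with $\bar v=0$ is continuous in time with respect to $|\cdot|_k$. If $[a]\le1$, it satisfies
\begin{equation}\label{linest}
\|V\|_{X^k}\le C\big(|V(0)|_k+\|f\|_{Y^k}+\|F\|_{L^2_\kappa H^k}\big)\,.
\end{equation}
\end{lemma}

\begin{proof}
In Steps 1 and 2 we assume that $V$ is smooth in $x$. Put
\begin{gather*}
\sE=\|v\|_k^2+\|\nabla h\|_k^2+\eps\|z\|_k^2\,,\qquad\sD=\|\nabla v\|_k^2+\|\nabla h\|_k^2+\|z\|_k^2\,,\\
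\sR=\|\nabla a\|_k\,\sE+\big(\|f_1\|_k+\|f_2\|_{k+1}\big)\sE^{1/2}+\|f_3\|_k^2+\|F\|_k^2\,.
\end{gather*}

\emph{Step 1. The energy inequality.} Take the $H^k$ inner products of the three equations with $v$, $-\Delta h$ and $z$, and add. The two terms $\langle z,\Delta h\rangle_k$ cancel. Since $S_*$ and $R_*$ have constant coefficients, Lemma \ref{coercive} applies to each pair $(\nabla\partial^mv,\partial^mz)$. By \eqref{comm} and $\dv a=0$, the transport terms are at most $C\|\nabla a\|_k\sE$. Young's inequality for the terms with $F$ and $f_3$ gives
\begin{equation}\label{E1}
\ddt\sE+c_0\big(\|\nabla v\|_k^2+\|z\|_k^2\big)\le C\sR\,.
\end{equation}

\emph{Step 2. Dissipation of $\nabla h$.} Let $[a]\le1$. The last two equations yield
\begin{align*}
\ddt\,\eps\langle\nabla z,\nabla h\rangle_{k-1}+\|\Delta h\|_{k-1}^2
={}&\big\langle R_*[\nabla v,z]+\eps\dv(z\otimes a)-f_3,\ \Delta h\big\rangle_{k-1}\\
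&+\eps\big\langle\nabla z,\ \nabla(z-a\cdot\nabla h+f_2)\big\rangle_{k-1}\,.
\end{align*}
On the torus, $\|\Delta h\|_{k-1}$ is equivalent to $\|\nabla h\|_k$. From $\|a\|_k\le1$, $\eps\|z\|_k\le\sE^{1/2}$ and Young's inequality we get
\begin{equation}\label{E2}
\ddt\,\eps\langle\nabla z,\nabla h\rangle_{k-1}+c\|\nabla h\|_k^2\le C\big(\|\nabla v\|_k^2+\|z\|_k^2+\sR\big)\,.
\end{equation}
For a small constant $\theta>0$, the quantity $\tilde\sE=\sE+\theta\eps\langle\nabla z,\nabla h\rangle_{k-1}$ lies between $\frac12\sE$ and $2\sE$, and \eqref{E1}, \eqref{E2} give $\ddt\tilde\sE+2c_1\sD\le C\sR$ with $c_1>0$. Since $\bar v=0$, Poincar\'e's inequality gives $\tilde\sE\le C\sD$. We can thus fix $\kappa\le\frac12|\lambda_1|$ so that $2\kappa\tilde\sE\le c_1\sD$ for both values of $k$. Then
\[
\ddt\big(e^{2\kappa t}\tilde\sE\big)+c_1e^{2\kappa t}\sD\le Ce^{2\kappa t}\sR\,.
\]
Let $Z^2=\sup_te^{2\kappa t}\sE+\int_0^Te^{2\kappa t}\sD\,\mathrm{d}t$, and let $b$ be the sum in parentheses in \eqref{linest}. As $\int_0^T\|\nabla a\|_k\,\mathrm{d}t\le(2\kappa)^{-1/2}$, Gronwall's inequality gives $Z^2\le C(b^2+bZ)$, so $Z\le Cb$. Only the mean of $h$ is missing from $Z$. It satisfies $\ddt\bar h=\bar z+\bar f_2$, and the weight gives $\int_0^T|\bar z|\,\mathrm{d}t\le CZ$. Hence $|\bar h|\le Cb$, and \eqref{linest} follows.

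\emph{Step 3. General $V$.} The triple $J_\zeta V$ solves \eqref{lin} with $F$ and $f$ replaced by $J_\zeta F$ and
\[
f^\zeta=J_\zeta f+\big(0,\ [a\cdot\nabla,J_\zeta]h,\ \eps[a\cdot\nabla,J_\zeta]z\big)\,.
\]
We have $\partial^m[a\cdot\nabla,J_\zeta]=[a\cdot\nabla,J_\zeta]\partial^m+K_mJ_\zeta-J_\zeta K_m$. By Friedrichs' lemma and \eqref{comm}, the two commutator terms in $f^\zeta$ tend to zero in $H^{k+1}$ and $H^k$ respectively for almost every $t$. Their norms are dominated by $C\|\nabla a\|_k|V|_k\in L^2(0,T)$, so $f^\zeta\to f$ in $Y^k$. Now \eqref{E1} does not require $[a]\le1$. Applied to $J_\zeta V-J_{\zeta'}V$, which has mean zero, it shows with Gronwall's inequality that $J_\zeta V$ is Cauchy for $\sup_t|\cdot|_k$. This proves continuity, and \eqref{linest} passes to the limit.
\end{proof}

\begin{proposition}\label{stab}
There is $\eta>0$, independent of $\eps$, $T$ and $d_*$, with the following property. Let $U=(u,d,w)\in X^k$ and $U'=(u',d',w')\in X^{k+1}$, where $u-u'$ has mean zero at all times. Suppose that $\cP_\eps(U)=0$ and
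\[
\|U'-U_*\|_{X^{k+1}}\le\eta\,,\qquad\rho:=|U(0)-U'(0)|_k+\|\cP_\eps(U')\|_{Y^k}\le\eta\,.
\]
Then $\|U-U'\|_{X^k}\le C\rho$.
\end{proposition}

\begin{proof}
The difference $V=(v,h,z)=U-U'$ solves \eqref{lin} with $a=u$ and
$f=(0,-v\cdot\nabla d',G)-\cP_\eps(U')$, where
\begin{align*}
F={}&(S(d)-S_*)[\nabla v,z]+(S(d)-S(d'))[\nabla u',w']\\
&-\nabla h\odot\nabla d-\nabla d'\odot\nabla h-v\otimes u-u'\otimes v\,,\\
G={}&-(R(d)-R_*)[\nabla v,z]-(R(d)-R(d'))[\nabla u',w']-\eps\,v\cdot\nabla w'\\
&+\big(\nabla h:\nabla(d+d')-\eps z\cdot(w+w')\big)d+\big(|\nabla d'|^2-\eps|w'|^2\big)h\,.
\end{align*}
Let $\alpha=\|V\|_{X^k}$. By the definition of the norms, and Poincar\'e's inequality for $v$, the factors in these expressions have the following sizes:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c}
 &O(\alpha)&O(\alpha+\eta)\\ \hline
L^\infty H^k&v,\ h&u,\ u',\ d-d_*,\ d'-d_*,\ \nabla d,\ \nabla d',\ \sqrt\eps\,w,\ \sqrt\eps\,w'\\
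L^2_\kappa H^k&\nabla v,\ \nabla h,\ z&\nabla u'\\
L^2_\kappa H^{k+1}&v&\nabla d',\ w'
\end{array}
\]
Since $S$ and $R$ are polynomials, their differences carry a factor $d-d_*$ or $h$. Each term of $F$ and $G$ thus has a factor from each column, and can be estimated with one factor in $L^2_\kappa H^k$ and all others in $L^\infty H^k$. For $v\cdot\nabla d'$ we use the last row twice. As $H^k$ and $H^{k+1}$ are algebras, the left side below is always finite, and
\[
\|(F,G)\|_{L^2_\kappa H^k}+\|v\cdot\nabla d'\|_{L^1_\kappa H^{k+1}}\le C(\alpha+\eta)\alpha
\qquad\text{if }\alpha+\eta\le1\,.
\]
Moreover $[u]\le\alpha+\eta$. So Lemma \ref{linear} provides $C_1\ge1$ such that
\begin{equation}\label{boot}
\alpha\le C_1\rho+C_1(\alpha+\eta)\alpha\qquad\text{if }\alpha+\eta\le1\,.
\end{equation}
The same holds for the norm $\alpha(t)$ of $V$ on any subinterval $[0,t]$. By Lemma \ref{linear}, $\alpha(t)$ is continuous, and $\alpha(0)\le\rho\le\eta$. Choose $\eta$ so that $C_1(3C_1+1)\eta\le\frac12$. Whenever $\alpha(t)\le3C_1\eta$, \eqref{boot} improves this to $\alpha(t)\le2C_1\rho\le2C_1\eta$. By continuity, $\alpha(T)\le2C_1\rho$.
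\end{proof}

\begin{remark}\label{galerkin}
Let $\Pi_n$ be the projector onto the Fourier modes of frequency at most $n$. If $U$ and $U'$ lie in the range of $\Pi_n$, it suffices in Proposition \ref{stab} to assume $\Pi_n\cP_\eps(U)=0$. Indeed, $V$ is then smooth in $x$, and Steps 1 and 2 of Lemma \ref{linear} test the equations only with $v$, $z$, $\Delta h$, $\Delta z$ and constants, all of which lie in that range.
\end{remark}

\section{Global well-posedness and convergence: proof of Theorem \ref{main}}\label{sec4}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\delta=\sqrt{E^{in}}$ and $U^{in}=(u^{in},d^{in},\tilde d^{in})$, and let $d_*$ be the value of $d^{in}$ at some point. Then $\|d^{in}-d_*\|_{L^\infty}\le C\|\nabla d^{in}\|_{L^\infty}$, so $|U^{in}-U_*|_{N+2}\le C\delta$. Each time we use Proposition \ref{stab}, the two quantities that must not exceed $\eta$ will be at most $C\delta$. This determines $\xi_0$. Since no constant depends on $T$, the resulting bounds hold with $T=\infty$.

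\medskip
\emph{Step 1. Existence for $0\le\eps\le1$.} For $\eps>0$, the problem
\[
U_n=\Pi_nU_n\,,\qquad\Pi_n\cP_\eps(U_n)=0\,,\qquad U_n(0)=\Pi_nU^{in}
\]
is an ordinary differential equation with polynomial right side. It preserves $\dv u_n=0$ and the mean of $u_n$. The constant state $U'=(\overline{u^{in}},d_*,0)$ satisfies $\cP_\eps(U')=0$. Proposition \ref{stab} with $k=N+2$ and Remark \ref{galerkin} give $\|U_n-U_*\|_{X^{N+2}}\le C\delta$ as long as $U_n$ exists. In particular, $U_n$ is global.

The functions $u_n$, $d_n$ and $\eps w_n$ are bounded in $L^\infty H^4$. By the equations, their time derivatives are bounded in $L^2(0,T;L^2)$ for each $T$. These bounds are uniform in $n$ and $\eps$. By the Arzel\`a--Ascoli theorem, along a subsequence $u_n$, $d_n$ and $\eps w_n$ converge in $C([0,T];C^1(\T^3))$ and $w_n$ converges weakly in $L^2(0,T;L^2)$, for every $T$. Each nonlinear expression in $\cP_\eps$, including $u\cdot\nabla(\eps w)$ and $(\eps w\cdot w)d$, is a sum of products of uniformly convergent factors and at most one factor $w_n$. So the limit $U^\eps=(u^\eps,d^\eps,w^\eps)$ satisfies
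\begin{equation}\label{unif}
\cP_\eps(U^\eps)=0\,,\qquad\|U^\eps-U_*\|_{X^{N+2}}\le C\delta\,,
\end{equation}
and $U^\eps(0)=U^{in}$. Lemma \ref{constraint} gives $|d^\eps|=1$. Thus $(u^\eps,d^\eps)$ solves \eqref{EL}, \eqref{IC} in the class \eqref{class}.

The same compactness argument applies to $U^\eps$ along a sequence $\eps\to0$, with $\eps w^\eps\to0$. The limit $U^0=(u_0,d_0,w_0)$ satisfies \eqref{unif} with $\eps=0$, as well as $|d_0|=1$ and $(u_0,d_0)(0)=(u^{in},d^{in})$. It is therefore a solution of the parabolic problem.

\medskip
\emph{Step 2. Uniqueness.} Let $\eps\in[0,1]$, and let $(u,d)$ be any solution with the same data in the class stated in the theorem. Then $U=(u,d,\D_ud)$ belongs to $X^N$ for every finite $T$ (by \eqref{w0} if $\eps=0$), and the mean of $u$ is conserved. Proposition \ref{stab} with $k=N$, $U'=U^\eps$ and $\rho=0$ gives $U=U^\eps$.

\medskip
\emph{Step 3. The convergence rate.} By \eqref{w0}, $w_0+\lambda_1^{-1}\Delta d_0$ is a polynomial in $(d_0,\nabla d_0,\nabla u_0)$ that vanishes when both gradients do. Its arguments are bounded in $L^\infty H^{N+1}$ by \eqref{unif}. Differentiating in time, and then using the first two equations of $\cP_0(U^0)=0$ with $\dv(u_0\otimes u_0)=u_0\cdot\nabla u_0$, we get
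\[
\|\partial_tw_0\|_N\le C\big(\|\partial_td_0\|_{N+2}+\|\partial_tu_0\|_{N+1}\big)\le C\|(\nabla u_0,\nabla d_0,w_0)\|_{N+2}\,.
\]
Together with \eqref{w0} and \eqref{unif}, this shows that
\begin{equation}\label{w0est}
\|\D^{in}\|_{N+1}+\|w_0\|_{L^\infty H^{N+1}}+\|\partial_tw_0\|_{L^2_\kappa H^N}\le C\delta\,.
\end{equation}
For $\eps\in(0,1]$ set
\[
W=e^{\lambda_1t/\eps}\D^{in}\,,\qquad w'=w_0+W\,,\qquad U'=(u_0,d_0,w')\,.
\]
Then $U'(0)=U^{in}$. Since $\kappa\le\frac12|\lambda_1|$, we have $e^{\kappa t}\|W\|_{N+1}\le C\delta e^{\lambda_1t/(2\eps)}$, whence
\begin{equation}\label{West}
\|W\|_{L^1_\kappa H^{N+1}}\le C\eps\delta\,,\qquad
\|w'\|_{L^\infty H^{N+1}}+\|U'-U_*\|_{X^{N+1}}\le C\delta\,.
\end{equation}
We have $\cP_0(U^0)=0$ and $\eps\partial_tW+R(d_0)[0,W]=\eps\partial_tW-\lambda_1W=0$. Therefore
\[
\cP_\eps(U')=\Big(-\Ler\dv S(d_0)[0,W]\,,\ \ -W\,,\ \ \eps\big(\partial_tw_0+u_0\cdot\nabla w'+|w'|^2d_0\big)\Big)\,,
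\]
and \eqref{w0est}, \eqref{West} give $\|\cP_\eps(U')\|_{Y^N}\le C\eps\delta$. By Proposition \ref{stab} with $k=N$, the difference $(v,h,z)=U^\eps-U'$ satisfies
\begin{equation}\label{rate}
\sup_{t\ge0}\big(\|v\|_N+\|h\|_{N+1}+\sqrt\eps\,\|z\|_N\big)+\|\nabla v\|_{L^2(\R^+;H^N)}\le C\eps\delta\,.
\end{equation}

\medskip
\emph{Step 4. Return to the remainder.} At the frequency $\omega$, the symbol of $\Lambda$ satisfies
\[
\operatorname{Re}\Lambda\le\tfrac12\lambda_1\,,\qquad|\lambda_1-\Lambda|\le|\Lambda|\,,\qquad\Lambda(\lambda_1-\Lambda)=\eps|\omega|^2\,.
\]
Hence $|\lambda_1-\Lambda|\le\sqrt\eps\,|\omega|$, and for $\tau\ge0$
\[
|e^{\tau\lambda_1}-e^{\tau\Lambda}|\le\tau e^{\tau\lambda_1/2}|\lambda_1-\Lambda|\le C\sqrt\eps\,|\omega|\,.
\]
Since $\eps\partial_t\D_I^\eps=e^{t\Lambda/\eps}\D^{in}$, Parseval's identity and \eqref{w0est} give, for all $t\ge0$,
\begin{equation}\label{Dest}
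\|\D_I^\eps\|_{N+1}\le C\delta\,,\qquad\|W-\eps\partial_t\D_I^\eps\|_N\le C\sqrt\eps\,\delta\,.
\end{equation}
By \eqref{ansatz}, we have $\sqrt\eps\,u_R^\eps=v$, $\sqrt\eps\,d_R^\eps=h-\eps\D_I^\eps$ and
\[
\sqrt\eps\,\D_{u^\eps}d_R^\eps=z+(W-\eps\partial_t\D_I^\eps)-v\cdot\nabla d_0-\eps\,u^\eps\cdot\nabla\D_I^\eps\,.
\]
Inserting \eqref{unif}, \eqref{rate} and \eqref{Dest} in these three identities proves \eqref{bound}. At $t=0$ the functions $v$, $h$, $z$ and $W-\eps\partial_t\D_I^\eps$ vanish, and the identities reduce to \eqref{ICR}. Finally, the remainder system holds because $(u^\eps,d^\eps)$ solves \eqref{EL}.
\end{proof}

\end{document}
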